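\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Prograde double-double orbits for every rotation angle $\theta\in(0,\pi/2]$ in the equal-mass four-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the equal-mass four-body problem has a prograde double-double orbit for every rotation angle $\theta\in(0,\pi/2]$. On this whole range, every minimizer of the collinear-to-rectangle boundary value problem of Kuang and Yan is collision-free. Both statements were previously known for $\theta\le\pi/4$.

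A collision of the binaries at the rectangular end is excluded by a level estimate, in which the four terms of a binary decomposition are coupled through a variational form of Lambert's theorem. Collisions of the binaries at earlier times are excluded by a reflection followed by a local deformation.
\end{abstract}

\section{Introduction}
The double-double orbits were discovered numerically by Vanderbei \cite{Van}. In such an orbit, four equal masses form a parallelogram and are grouped into two binaries. The bodies of each binary revolve around each other while the two binaries revolve around the origin. The orbit is called prograde if the two revolutions have the same direction, and retrograde otherwise. It is made of congruent pieces, each going from a collinear configuration to a rectangle whose axis has turned by an angle $\theta$. According to \cite{KY}, both families are found numerically for all $\theta\in(0,\pi/2)$.

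The existence of the retrograde orbits follows from the work of Chen \cite{Ch1,Ch2,Ch3} and of Ferrario and Terracini \cite{FT}. The prograde orbits are harder, because the bodies must appear in a prescribed order at both ends of a piece, and this restricts the deformations that can remove a collision. Kuang and Yan \cite{KY} formulated the corresponding minimizing problem for $\theta\in(0,\pi/2)$ and proved that its minimizers are collision-free for $\theta\le\pi/7$. Recently, Meng \cite{Meng} reached $\theta\le\pi/4$ and determined the winding of the minimizers in that range. Both proofs compare a test path with a single lower bound valid for all collision paths.

The goal of this paper is to settle the whole range, including the endpoint $\theta=\pi/2$. We identify the plane with $\C$, take all masses equal to $1$, and use the setting of \cite{KY}:
\begin{align*}
V&=\{q=(q_1,q_2,q_3,q_4)\in\C^4 \mid q_4=-q_1,\ q_3=-q_2\},\\
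V_0&=\{(-a_1-a_2,\,-a_1,\,a_1,\,a_1+a_2)\mid a_1,a_2\ge0\},\\
V_1(\theta)&=\{e^{i\theta}(-b_1-ib_2,\,-b_1+ib_2,\,b_1-ib_2,\,b_1+ib_2)\mid b_1,b_2\ge0\},\\
\Sigma(\theta)&=\{q\in H^1([0,1],V)\mid q(0)\in V_0,\ q(1)\in V_1(\theta)\}.
\end{align*}
The action is
\[
\A(q)=\int_0^1\Big(\frac12\sum_{j}|\dot q_j|^2+\sum_{j<k}\frac1{|q_j-q_k|}\Big)dt .
\]
The two revolutions are described by the vectors
\[
z=q_2-q_1,\qquad w=\frac{q_3+q_4}{2}-\frac{q_1+q_2}{2}=q_3-q_1 .
\]
For a nowhere vanishing path $\xi$, let $\Delta\arg\xi$ be the change of a continuous argument of $\xi$ over $[0,1]$. As in \cite{Meng}, a collision-free path in $\Sigma(\theta)$ is called \emph{prograde} if
\begin{equation}\label{prograde}
\Delta\arg z=\theta+\frac\pi2,\qquad \Delta\arg w=\theta .
\end{equation}
The boundary conditions fix these angles only modulo $2\pi$. We therefore also consider
\[
\Sigma_+(\theta)=\Big\{q\in\Sigma(\theta)\ \Big|\ z \text{ vanishes somewhere, or } \Delta\arg z=\theta+\frac\pi2\Big\}.
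\]

\begin{theorem}\label{main1}
Let $\theta\in(0,\pi/2]$. The action attains its minimum on $\Sigma(\theta)$ and on $\Sigma_+(\theta)$. Every minimizer of either problem is collision-free on $[0,1]$. Every minimizer in $\Sigma_+(\theta)$ is prograde.
\end{theorem}

The minimizers can then be continued for all time.

\begin{theorem}\label{main2}
Let $\theta\in(0,\pi/2]$. Every minimizer in $\Sigma(\theta)$ or in $\Sigma_+(\theta)$ extends to a collision-free solution of Newton's equations on $\R$ with $q(t+4)=e^{4i\theta}q(t)$. It is periodic if $\theta/\pi$ is rational and quasi-periodic otherwise. For a minimizer in $\Sigma_+(\theta)$, the vectors $z$ and $w$ turn by $\theta+\pi/2$ and $\theta$ on every interval $[k,k+1]$, $k\in\mathbb Z$. In particular, a prograde double-double orbit exists for every $\theta\in(0,\pi/2]$.
\end{theorem}

We also compare the two minimizing problems.

\begin{theorem}\label{main3}
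For $\theta\in(0,3\pi/8]$, the minimizers in $\Sigma(\theta)$ and in $\Sigma_+(\theta)$ are the same.
\end{theorem}

For $3\pi/8<\theta\le\pi/2$ we do not prove that the two sets of minimizers coincide. Both consist of collision-free solutions, and the prograde orbit is obtained from $\Sigma_+(\theta)$.

The main difficulty is the collision $z=0$. When $\theta$ is close to $\pi/2$, turning $z$ by $\theta+\pi/2$ costs almost as much Keplerian action as a collision does. We treat it in two ways, according to the time at which it occurs.

If $z(1)=0$, we use Chen's binary decomposition \cite{Ch2}, but we do not estimate its four terms independently. Each term is bounded below by an affine function of the end radii, and the linear parts add up to a nonnegative quantity. The affine bounds come from Lambert's theorem (see \cite{Al}; it was used for action estimates by Maderna and Venturelli \cite{MV}). We prove the version that we need directly.

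If $z(t_0)=0$ with $t_0<1$, we apply the reflection argument of \cite[Section 7]{KY}, with different quadrants before and after $t_0$. This controls the directions of the collision, so that a local deformation can remove it inside $\Sigma_+(\theta)$. Deformations of this kind are well known; see \cite{KOXY,ST,Yu} for versions under order or topological constraints.

The paper is organized as follows. Section \ref{setting} sets up the two problems. Section \ref{lower} gives the lower bounds of action, and Section \ref{test} compares them with two explicit test paths. Section \ref{geometric} excludes the remaining collisions and proves Theorem \ref{main1}. Theorems \ref{main2} and \ref{main3} are proved in Sections \ref{extension} and \ref{comparison}. All decimal numbers are values of elementary functions at explicit points; no numerical integration is used.

\section{Variational setting and existence of minimizers}\label{setting}
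Throughout the paper,
\[
0<\theta\le\frac\pi2,\qquad \tau=\frac{2\theta}{\pi}\in(0,1].
\]
We write $\langle\xi,\eta\rangle=\operatorname{Re}(\bar\xi\eta)$ and $\xi\wedge\eta=\operatorname{Im}(\bar\xi\eta)$, and we put
\[
w_+=w+z=q_4-q_1,\qquad w_-=w-z=q_3-q_2 .
\]
A collision is a zero of one of $z,w,w_+,w_-$. The boundary conditions read
\begin{equation}\label{bc}
0\le z(0)\le w(0),\qquad z(1)\in ie^{i\theta}[0,\infty),\qquad w(1)\in e^{i\theta}[0,\infty),
\end{equation}
and the action is
\[
\A=\int_0^1\Big(\frac12|\dot z|^2+\frac12|\dot w|^2+\frac2{|z|}+\frac2{|w|}+f(z,w)\Big)dt,
\qquad f=\frac1{|w_+|}+\frac1{|w_-|}.
\]
With $R^2=|z|^2+|w|^2$, we have
\begin{equation}\label{fform}
f=\big(R^2+2\langle z,w\rangle\big)^{-1/2}+\big(R^2-2\langle z,w\rangle\big)^{-1/2}.
\end{equation}
By convexity, $f$ is increasing in $|\langle z,w\rangle|$ for fixed $R$. In particular, $f\ge2/R$.

The Euler--Lagrange equations are Newton's equations restricted to the invariant subspace $V$. The one for $z$ is
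\begin{equation}\label{newton}
\ddot z=-\frac{2z}{|z|^3}+F,\qquad F=\frac{w_-}{|w_-|^3}-\frac{w_+}{|w_+|^3}.
\end{equation}

\begin{proposition}\label{exist}
The action attains its minimum on $\Sigma(\theta)$ and on $\Sigma_+(\theta)$.
\end{proposition}

\begin{proof}
Both sets contain paths of finite action (see Section \ref{test}). By \eqref{bc},
\[
|z(0)|\sin\theta\le|w(0)|\sin\theta\le|w(1)-w(0)|\le\|\dot w\|_{L^2}.
\]
Hence a minimizing sequence is bounded in $H^1$, and a subsequence converges weakly and uniformly. The conditions \eqref{bc} pass to the limit. If the limit $z$ has no zero, then $\Delta\arg z$ also passes to the limit. Thus the limit stays in the same set. It is a minimizer by the weak lower semicontinuity of the norm and Fatou's lemma.
\end{proof}

From now on, a \emph{minimizer} means a minimizer in $\Sigma(\theta)$ or in $\Sigma_+(\theta)$. In both cases,
\begin{equation}\label{minbound}
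\A(q)\le\min_{\Sigma_+(\theta)}\A .
\end{equation}
A minimizer is a classical solution on every open interval without collisions. We use the following equivariant form of the theorem of Marchal and Chenciner \cite{Mar,Che}. It is \cite[Theorem 10.3]{FT} for the group of order two that acts by the rotation through $\pi$ and the permutation $(14)(23)$.

\begin{theorem}\label{marchal}
If $q\in H^1([t_1,t_2],V)$ minimizes the action among all paths in $V$ with the same endpoints, then $q$ has no collision in $(t_1,t_2)$.
\end{theorem}

\begin{lemma}\label{interior}
Let $q$ be a minimizer. If $z(t_0)=0$ for some $t_0\in[0,1]$, then $q$ has no collision in $(0,t_0)\cup(t_0,1)$. If $z$ has no zero, then $q$ has no collision in $(0,1)$.
\end{lemma}

\begin{proof}
In the first case, any change of $q$ on $[0,t_0]$ or on $[t_0,1]$ with fixed ends keeps the zero of $z$. The new path lies in $\Sigma_+(\theta)$, so Theorem \ref{marchal} applies on both intervals.

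In the second case, let $J\subset[0,1]$ be a short interval. A path on $J$ with the same ends as $q$ and with smaller action has its $z$-component within $\sqrt{2\A(q)|J|}$ of the starting point. For small $|J|$, substituting it into $q$ creates no zero of $z$ and does not change $\Delta\arg z$. This would contradict minimality. So Theorem \ref{marchal} applies on every sufficiently short interval.
\end{proof}

\section{Lower bounds of action of paths with collisions}\label{lower}
For $\mu,\alpha>0$ and $\xi\in H^1([0,1],\C)$, let
\[
I_{\mu,\alpha}(\xi)=\int_0^1\Big(\frac\mu2|\dot\xi|^2+\frac{\alpha}{|\xi|}\Big)dt .
\]
Since $|\dot w_+|^2+|\dot w_-|^2=2|\dot z|^2+2|\dot w|^2$, we have the binary decomposition
\begin{equation}\label{decomp}
\A=I_{4/5,\,2}(z)+I_{4/5,\,2}(w)+I_{1/10,\,1}(w_+)+I_{1/10,\,1}(w_-).
\end{equation}
We recall the estimate of Gordon \cite{Gor} and Chen \cite{Ch4}, in the form stated in \cite[Theorem 4.1]{KY}.

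\begin{theorem}\label{kepler}
If the angle between $\xi(0)$ and $\xi(1)$ is $\vartheta\in(0,\pi]$, then
\begin{equation}\label{gordon}
I_{\mu,\alpha}(\xi)\ge\frac32\big(\mu\alpha^2\vartheta^2\big)^{1/3}.
\end{equation}
If $\xi$ vanishes somewhere in $[0,1]$, then \eqref{gordon} holds with $\vartheta=\pi$.
\end{theorem}

The bound with $\vartheta=\pi$ also holds if $\xi$ has no zero and $|\Delta\arg\xi|\ge\pi$. Indeed, multiplying the argument of $\xi$ by $\pi/|\Delta\arg\xi|$ does not increase $I_{\mu,\alpha}$.

\begin{lemma}\label{lowerone}
Let $q\in\Sigma(\theta)$. If $w$ or $w_-$ vanishes somewhere, or if $|\Delta\arg w|\ge\pi$, then
\[
\A(q)\ge g_1(\tau):=2.98\,(1+\tau)^{2/3}+3.92\,\tau^{2/3}+1.49 .
\]
\end{lemma}

\begin{proof}
We have $w_+(0)\ge0$ and $w_+(1)=e^{i\theta}(|w(1)|+i|z(1)|)$. So \eqref{gordon} always applies to $z$ with $\vartheta=\theta+\pi/2$, and to $w$ and $w_+$ with $\vartheta=\theta$. If $w_-$ vanishes somewhere, then \eqref{decomp} gives
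\begin{equation}\label{firstbound}
\A\ge\frac32\Big[3.2^{1/3}\Big(\big(\theta+\tfrac\pi2\big)^{2/3}+\theta^{2/3}\Big)+0.1^{1/3}\big(\theta^{2/3}+\pi^{2/3}\big)\Big].
\end{equation}
In the other two cases, we use $\vartheta=\pi$ for $w$ and drop the term of $w_-$. The resulting bound is larger, because
\[
3.2^{1/3}\big(\pi^{2/3}-\theta^{2/3}\big)\ge3.2^{1/3}\big(1-2^{-2/3}\big)\pi^{2/3}>0.1^{1/3}\pi^{2/3}.
\]
In terms of $\tau$, the right side of \eqref{firstbound} is $2.986\ldots(1+\tau)^{2/3}+3.927\ldots\tau^{2/3}+1.493\ldots$.
\end{proof}

For the collision $z(1)=0$ we need a bound that depends on the end radii. Given $0\le E_-<E_+<2\pi$, define
\begin{equation}\label{data}
\begin{gathered}
n=(E_+-\sin E_+)-(E_--\sin E_-),\\
\Phi=(\mu\alpha^2n^2)^{1/3}\Big(\frac12+\frac{E_+-E_-}{n}\Big),\qquad
P_\pm=(\mu^2\alpha n)^{1/3}\cot\frac{E_\pm}{2}.
\end{gathered}
\end{equation}
The number $P_-$ is used only when $E_->0$.

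\begin{lemma}\label{lambert}
Let $\xi\in H^1([0,1],\C)$.
\begin{enumerate}
\item[(a)] If $E_-=0$ and $\xi(0)=0$, then $I_{\mu,\alpha}(\xi)\ge\Phi+P_+|\xi(1)|$.
\item[(b)] If $E_->0$ and $\xi$ has no zero, then
\[
I_{\mu,\alpha}(\xi)\ge\Phi+P_+x_+-P_-x_-,\qquad
x_\pm=\frac{|\xi(0)|+|\xi(1)|\pm|\xi(1)-\xi(0)|}{2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the rectilinear Keplerian arc
\[
y=a(1-\cos E),\qquad nt=(E-\sin E)-(E_--\sin E_-),\qquad a^3=\frac{\alpha}{\mu n^2},
\]
for $t\in[0,1]$. Its momentum $P=\mu\dot y=\mu an\cot(E/2)$ goes from $P_-$ to $P_+$ and satisfies $\dot P=-\alpha/y^2$. Its energy is $P^2/(2\mu)-\alpha/y=-\alpha/(2a)$, and $dt/y=dE/(an)$. Hence
\begin{equation}\label{phi}
\int_0^1\Big(\frac{2\alpha}{y}-\frac{P^2}{2\mu}\Big)dt=\frac{\alpha}{2a}+\frac{\alpha(E_+-E_-)}{an}=\Phi .
\end{equation}

(a) Put $x=|\xi|$. Adding $\frac\mu2\dot x^2\ge P\dot x-\frac{P^2}{2\mu}$ and $\frac\alpha x\ge\frac{2\alpha}{y}-\frac{\alpha x}{y^2}$ gives
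\[
\frac\mu2|\dot\xi|^2+\frac\alpha{|\xi|}\ge\frac{d}{dt}(Px)+\frac{2\alpha}{y}-\frac{P^2}{2\mu}.
\]
As $t\to0$, we have $P=O(t^{-1/3})$ and $x=O(t^{1/2})$, so $Px\to0$. Now integrate and use \eqref{phi}.

(b) Write $\xi=u^2$ and introduce the Levi-Civita time $s$ by $ds=dt/|\xi|$. Shift $s$ so that its range is a symmetric interval $[-S,S]$. With $'=d/ds$,
\[
I_{\mu,\alpha}(\xi)=\int_{-S}^S\big(2\mu|u'|^2+\alpha\big)ds,\qquad\int_{-S}^S|u|^2ds=1 .
\]
Let $u_e$ and $u_o$ be the even and odd parts of $u$. Define the real $H^1$ function
\[
v(s)=|u_e(s)|+\operatorname{sgn}(s)\,|u_o(s)| .
\]
Even and odd functions are orthogonal, so $\int v^2ds=1$ and $\int v'^2ds\le\int|u'|^2ds$. Moreover,
\[
v(\pm S)^2=\tfrac14\big(|u(S)+u(-S)|\pm|u(S)-u(-S)|\big)^2=x_\pm .
\]
Evaluate $y$ and $P$ at the time $\tilde t(s)=\int_{-S}^sv^2$, which runs from $0$ to $1$. Expanding the inequality
\[
2\mu\Big(v'-\frac{Pv}{2\mu}\Big)^2+\alpha\Big(1-\frac{v^2}{y}\Big)^2\ge0
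\]
gives
\[
2\mu v'^2+\alpha\ge(Pv^2)'+\Big(\frac{2\alpha}{y}-\frac{P^2}{2\mu}\Big)v^2 .
\]
Integrating over $[-S,S]$ and using \eqref{phi}, we obtain (b).
\end{proof}

\begin{lemma}\label{lowertwo}
Let $q\in\Sigma(\theta)$. If $z(1)=0$ and $w,w_+,w_-$ have no zero, then
\[
\A(q)\ge g_2(\tau):=4.74+4.7\,\tau^{2/3}+0.62\,\tau^{4/3}.
\]
\end{lemma}

\begin{proof}
Put $r=z(0)$, $\rho_0=w(0)$ and $\rho_1=|w(1)|$, so that $0\le r\le\rho_0$. The paths $w,w_+,w_-$ start at the positive numbers $\rho_0$, $\rho_0+r$, $\rho_0-r$. All three end at $\rho_1e^{i\theta}$.

Let $\xi=|\xi|e^{i\beta}$ be one of them, with $\beta(0)=0$. Then $|\beta(1)|\ge\theta$. The path $\tilde\xi=|\xi|\exp\big(i\pi\beta/(2\beta(1))\big)$ has perpendicular endpoints and satisfies $\tau|\dot{\tilde\xi}|\le|\dot\xi|$. Therefore $I_{\mu,\alpha}(\xi)\ge I_{\mu\tau^2,\alpha}(\tilde\xi)$.

We apply Lemma \ref{lambert}(b) to $\tilde\xi$. Replacing $\mu$ by $\mu\tau^2$ multiplies $\Phi$ by $\tau^{2/3}$ and $P_\pm$ by $\tau^{4/3}$. Whenever $c_0^2+c_1^2\le1$, the chord of $\tilde\xi$ is at least $c_0\,\xi(0)+c_1\rho_1$. Thus, provided that $P_-+P_+>0$,
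\begin{equation}\label{affine}
I_{\mu,\alpha}(\xi)\ge\tau^{2/3}\Phi+\tau^{4/3}\big(k_0\,\xi(0)+k_1\rho_1\big),\qquad
k_j=\frac{P_-+P_+}{2}\,c_j-\frac{P_--P_+}{2}.
\end{equation}
With the choices of $E_\pm,c_0,c_1$ listed in the Appendix, and after rounding down, this gives
\begin{align*}
I_{4/5,\,2}(w)&\ge2.263\,\tau^{2/3}+\tau^{4/3}\big(0.409\,\rho_0+0.241\,\rho_1\big),\\
I_{1/10,\,1}(w_+)&\ge0.882\,\tau^{2/3}+\tau^{4/3}\big(0.085\,(\rho_0+r)-0.075\,\rho_1\big),\\
I_{1/10,\,1}(w_-)&\ge1.559\,\tau^{2/3}+\tau^{4/3}\big(-0.490\,(\rho_0-r)-0.166\,\rho_1\big).
\end{align*}
The terms in $\rho_1$ cancel. Since $\rho_0\ge r$, the sum of the right sides is
\begin{equation}\label{threesum}
4.704\,\tau^{2/3}+\tau^{4/3}(0.004\,\rho_0+0.575\,r)\ge4.704\,\tau^{2/3}+0.579\,\tau^{4/3}r .
\end{equation}

For $z$ we have two bounds. Theorem \ref{kepler} gives $I_{4/5,\,2}(z)\ge\frac32(3.2\pi^2)^{1/3}>4.741$. Lemma \ref{lambert}(a), applied to $z(1-t)$ with $E_+=3.77$, gives $I_{4/5,\,2}(z)\ge5.366-0.577\,r$. Averaging them with the weights $1-\tau^{4/3}$ and $\tau^{4/3}$, we get
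\[
I_{4/5,\,2}(z)\ge4.741+\tau^{4/3}(0.625-0.577\,r).
\]
Adding \eqref{threesum} and using \eqref{decomp} completes the proof.
\end{proof}

\section{Definition of the test paths}\label{test}
For small angles we use two uniform circular motions, as in \cite{Meng}. For large angles, $z$ follows half of a rotating Keplerian ellipse.

\begin{lemma}\label{testlemma}
We have $\min_{\Sigma_+(\theta)}\A\le G(\tau)$, where
\[
G(\tau)=\begin{cases}
3.22\,(1+\tau)^{2/3}+5.4\,\tau^{2/3},&0<\tau<1/2,\\[2pt]
7.98\,Q(\tau)^{1/3},&1/2\le\tau\le1,
\end{cases}
\]
and $Q(\tau)=0.585+0.03\,\tau+1.385\,\tau^2$. Moreover, $G<\min\{g_1,g_2\}$ on $(0,1]$.
\end{lemma}

\begin{proof}
\textbf{Case 1:} $\tau<1/2$. Take
\[
z=ae^{i(\theta+\pi/2)t},\qquad w=be^{i\theta t},\qquad a^3=\frac{2}{(\theta+\pi/2)^2},\qquad b^3=\frac4{\theta^2}.
\]
Then $(a/b)^3=\frac12\big(\frac{\tau}{1+\tau}\big)^2\le\frac1{18}$, and the path lies in $\Sigma_+(\theta)$. By \eqref{fform},
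\[
f\le\frac1{b+a}+\frac1{b-a}\le1.171\cdot\frac2b .
\]
Since $\frac12\theta^2b^2=\frac2b=(2\theta^2)^{1/3}$, we obtain
\[
\A\le\frac32\pi^{2/3}(1+\tau)^{2/3}+3.171\,(2\theta^2)^{1/3}\le G(\tau).
\]
In this range, $(1+\tau)^{2/3}<1.311$ and $\tau^{2/3}<0.63$. Hence
\begin{align*}
g_1-G&>1.49-0.24\cdot1.311-1.48\cdot0.63>0,\\
g_2-G&>4.74-3.22\cdot1.311-0.7\cdot0.63>0 .
\end{align*}

\textbf{Case 2:} $1/2\le\tau\le1$. For $E\in[0,\pi]$, let
\[
\zeta=\cos E-0.6+0.8\,i\sin E,\qquad \pi t=M:=E-0.6\sin E .
\]
For $a>0$, take
\[
z=a\,e^{i(\theta-\pi/2)t}\zeta,\qquad w=2a\,e^{i\theta t}.
\]
Since $\zeta$ goes from $0.4$ to $-1.6$ through the upper half-plane, this path lies in $\Sigma_+(\theta)$. From $|\zeta|=1-0.6\cos E$ and $\pi\,dt=|\zeta|\,dE$, we get
\[
\int_0^1|\dot\zeta|^2dt=\pi^2,\qquad\zeta\wedge\dot\zeta=0.8\,\pi,\qquad\int_0^1|\zeta|^2dt=1.54,\qquad\int_0^1\frac{dt}{|\zeta|}=1 .
\]
Consequently,
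\[
\int_0^1\big(|\dot z|^2+|\dot w|^2\big)dt=\pi^2a^2\big[1+0.8(\tau-1)+0.385(\tau-1)^2+\tau^2\big]=\pi^2a^2Q(\tau).
\]

To estimate $f$, write $\langle z,w\rangle=2a^2h$ with $h=\langle\zeta,e^{iM/2}\rangle$. We claim that $|h|\le0.4$. With $S=\sin(E/2)$ and $C=\cos(E/2)$,
\[
h=0.4\cos\frac M2-2S\Big[\sin\frac{E-M}{2}+0.2\,C\sin\frac M2\Big].
\]
Since $0\le M\le E$ and $(E-M)/2=0.6\,SC$, the bracket lies between $0$ and $0.8\,SC$. Therefore
\[
0.4\ge h\ge0.4\,C(1-4S^2)=0.4\cos\frac{3E}{2}\ge-0.4 ,
\]
which proves the claim. By \eqref{fform},
\[
af\le\psi(|\zeta|^2),\qquad\psi(y)=(5.6+y)^{-1/2}+(2.4+y)^{-1/2}.
\]
The function $\psi$ is convex. The quantity $|\zeta|^2$ lies in $[0.16,\,2.56]$ and has mean value $1.54=0.425\cdot0.16+0.575\cdot2.56$. Hence
\[
a\int_0^1f\,dt\le0.425\,\psi(0.16)+0.575\,\psi(2.56)=0.9021\ldots<0.903 .
\]
It follows that $\A\le\frac12\pi^2a^2Q+3.903/a$. The best choice of $a$ gives
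\[
\A\le\frac32(3.903\,\pi)^{2/3}Q^{1/3}\le G(\tau).
\]

On $[1/2,1]$, the functions $g_1$ and $g_2$ are concave. The function $G$ is convex there, because
\[
3QQ''-2Q'^2=4.85955-0.0831\,\tau-3.83645\,\tau^2>0 .
\]
So it suffices to compare the values at the two endpoints:
\[
\begin{array}{c|ccc}
\tau&G&g_1&g_2\\ \hline
1/2&7.834\ldots&7.864\ldots&7.946\ldots\\
1&10.054\ldots&10.140\ldots&10.06
\end{array}
\]
This completes the proof.
\end{proof}

\begin{corollary}\label{level}
For every minimizer, $w$ and $w_-$ have no zero, $\Delta\arg w=\theta$, and $z(1)\ne0$.
\end{corollary}

\begin{proof}
By \eqref{minbound} and Lemma \ref{testlemma}, $\A(q)<\min\{g_1,g_2\}$. Lemma \ref{lowerone} shows that $w$ and $w_-$ have no zero and that $|\Delta\arg w|<\pi$. Hence $\Delta\arg w=\theta$. By \eqref{bc},
\begin{equation}\label{wplus}
|w_+(0)|\ge|w(0)|>0,\qquad|w_+(1)|\ge|w(1)|>0 .
\end{equation}
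If $z(1)=0$, then $w_+$ has no zero, by \eqref{wplus} and Lemma \ref{interior}. Lemma \ref{lowertwo} then gives $\A(q)\ge g_2$, a contradiction.
\end{proof}

\section{A geometric argument for the remaining collisions}\label{geometric}
It remains to exclude $z(t_0)=0$ for $t_0\in[0,1)$. We begin with the local deformation.

\begin{lemma}\label{local}
Let $q$ be a path of finite action with $z(t_0)=0$ and $w(t_0)\ne0$. Suppose that $q$ is a classical solution on $(t_0,t_0+\delta_0)$, and let $u$ be a continuous square root of $z$ there.
\begin{enumerate}
\item[(a)] As $t\to t_0^+$, the limit $e=\lim u/|u|$ exists, and $z\wedge\dot z\to0$.
\item[(b)] Let $e_0$ be a unit vector with $\langle e,e_0\rangle>0$. For every sufficiently small $\kappa>0$, and then every sufficiently small $\sigma>0$, there is $\delta=O(\sigma^3)$ with the following property. The path $u$ on $[t_0,t_0+\delta]$ can be replaced by a parametrization of the segment from $\kappa\sigma e_0$ to $u(t_0+\delta)$ so that, with $z=u^2$ and $w$ unchanged, the action on this interval strictly decreases.
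\end{enumerate}
By time reversal, the same holds to the left of $t_0$.
\end{lemma}

\begin{proof}
(a) Since $w_\pm(t_0)=w(t_0)\ne0$, the force $F$ in \eqref{newton} is bounded near $t_0$. The energy $H=\frac12|\dot z|^2-2/|z|$ satisfies $\dot H=\langle F,\dot z\rangle\in L^1$, so it is bounded too. The time $s=\int_{t_0}^tdt/|z|$ is finite because the action is finite. In this time, \eqref{newton} gives
\[
|u'|^2=1+\tfrac12H|u|^2,\qquad u''=\tfrac12Hu+\tfrac12|u|^2\bar uF .
\]
Thus there is a unit vector $e$ with $u'=e+O(s^2)$ and $u=se+O(s^3)$. Also $z\wedge\dot z=2\,u\wedge u'\to0$.

(b) The arc $0\le s\le\sigma$ has duration $\delta=\frac13\sigma^3(1+O(\sigma^2))$. On this arc,
\[
\int\Big(\frac12|\dot z|^2+\frac2{|z|}\Big)dt=\int_0^\sigma\big(2|u'|^2+2\big)ds=4\sigma\big(1+O(\sigma^2)\big).
\]
Put $c=\langle e,e_0\rangle$ and
\[
v(s)=\kappa(\sigma-s)e_0+\frac s\sigma\,u(\sigma),\qquad0\le s\le\sigma .
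\]
For small $\sigma$, this segment avoids the origin. We have
\[
|v'|^2=1-2\kappa c+\kappa^2+O(\sigma^2),\qquad
\Lambda:=\frac1\delta\int_0^\sigma|v|^2ds=1+\kappa c+\kappa^2+O(\sigma^2).
\]
Parametrize $v$ by $dt=\Lambda^{-1}|v|^2ds$, so that its duration is $\delta$. The Keplerian action of $v^2$ is then
\[
2\sigma\big(\Lambda|v'|^2+\Lambda^{-1}\big)=4\sigma\big(1-\kappa c+O(\kappa^2+\sigma^2)\big).
\]
The term $f$ is bounded along both paths, so its integral changes by $O(\delta)=O(\sigma^3)$. Since $c>0$, the action decreases.
\end{proof}

\begin{proposition}\label{nozero}
For every minimizer, $z$ has no zero in $[0,1]$.
\end{proposition}

\begin{proof}
Suppose that $z(t_0)=0$. By Corollary \ref{level}, $t_0<1$ and $w$ has no zero. Write $z=x+iy$ and $w=X+iY$, and define
\[
\hat w=|X|+i|Y|,\qquad
\hat z=\begin{cases}|x|-i|y|,&0\le t\le t_0,\\ -|x|+i|y|,&t_0\le t\le1.\end{cases}
\]
This is an $H^1$ path because $z(t_0)=0$. Since $\theta\le\pi/2$, the point $w(1)$ lies in the closed first quadrant and $z(1)$ in the closed second quadrant. So both endpoints are unchanged, and the new path lies in $\Sigma_+(\theta)$. The moduli of $z,w,\dot z,\dot w$ are unchanged almost everywhere, while
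\[
|\langle\hat z,\hat w\rangle|=\big||xX|-|yY|\big|\le|\langle z,w\rangle| .
\]
By \eqref{fform}, the action does not increase. By \eqref{minbound}, the new path is a minimizer in $\Sigma_+(\theta)$, and we denote it again by $(z,w)$.

By Lemma \ref{interior}, it is a classical solution on $(0,t_0)\cup(t_0,1)$. Choose the continuous square root $u$ of $z$ with
\begin{equation}\label{sectors}
\arg u\in\Big[-\frac\pi4,0\Big]\ \text{ for }t<t_0,\qquad
\arg u\in\Big[\frac\pi4,\frac\pi2\Big]\ \text{ for }t>t_0 .
\end{equation}
Then $u(0)\ge0$ and $\arg u(1)=\frac12(\theta+\frac\pi2)$. The deformations below keep these two properties, and they keep $u$ in the convex sector $-\pi/4\le\arg u\le\pi/2$. So after a deformation, $z=u^2$ either has a zero or satisfies $\Delta\arg z=\theta+\pi/2$.

\medskip
\textbf{Case 1:} $0<t_0<1$. Let $e_0=e^{i\pi/8}$. By \eqref{sectors}, both one-sided limits of $u/|u|$ at $t_0$ make an angle of at most $3\pi/8$ with $e_0$. Apply Lemma \ref{local}(b) on both sides of $t_0$ with the same $\kappa$ and $\sigma$. The two segments meet at $\kappa\sigma e_0$. We obtain a path in $\Sigma_+(\theta)$ with smaller action, a contradiction.

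\medskip
\textbf{Case 2:} $t_0=0$. By \eqref{sectors}, the limit $e$ of Lemma \ref{local} has $\arg e\in[\pi/4,\pi/2]$. We show that $e\ne i$.

If $e=i$, then $\arg z\to\pi$ as $t\to0^+$. Since $w(0)>0$, we have $\langle z,w\rangle<0$ for small $t>0$, that is, $|w_-|>|w_+|$. Also $z\wedge w\le0$, because $z$ is in the closed second quadrant and $w$ is in the closed first quadrant. By \eqref{newton},
\begin{equation}\label{torque}
\frac d{dt}(z\wedge\dot z)=\Big(\frac1{|w_-|^3}-\frac1{|w_+|^3}\Big)\,z\wedge w\ge0
\end{equation}
for small $t>0$. As $z\wedge\dot z\to0$ when $t\to0^+$, the argument of $z$ is nondecreasing near $t=0$. It starts at $\pi$ and never exceeds $\pi$, so it is constant near $t=0$. Then \eqref{torque} gives $z\wedge w=0$ there. Thus $z$ and $w$ are real on an interval. By uniqueness for Newton's equations, they are real on $(0,1)$. This contradicts $w(1)\ne0$ and $\arg w(1)=\theta$.

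Hence $\langle e,1\rangle>0$, and Lemma \ref{local}(b) applies with $e_0=1$. The new path starts at $z(0)=\kappa^2\sigma^2$, which lies in $(0,w(0))$ for small $\sigma$. It belongs to $\Sigma_+(\theta)$ and has smaller action, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Minimizers exist by Proposition \ref{exist}. By Corollary \ref{level} and Proposition \ref{nozero}, the vectors $z,w,w_-$ of a minimizer have no zero. By Lemma \ref{interior} and \eqref{wplus}, neither has $w_+$. So the minimizer is collision-free. For a minimizer in $\Sigma_+(\theta)$, the first identity in \eqref{prograde} holds by the definition of $\Sigma_+(\theta)$, and the second holds by Corollary \ref{level}.
\end{proof}

\section{Extension to periodic and quasi-periodic orbits}\label{extension}
The extension is the one used in \cite{KY}.

\begin{proof}[Proof of Theorem \ref{main2}]
A minimizer is collision-free, so $0<z(0)<w(0)$ and $z(1),w(1)\ne0$. Its endpoints can therefore be varied freely along the lines in \eqref{bc}, and small variations do not change $\Delta\arg z$. The first variation gives
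\[
\dot z(0),\ \dot w(0)\in i\R,\qquad\dot z(1)\in e^{i\theta}\R,\qquad\dot w(1)\in ie^{i\theta}\R .
\]
Newton's equations are invariant under rotations, complex conjugation, time reversal and the relabelling $z\mapsto-z$. By the conditions above, the solution may be continued through $t=0$ and $t=1$ by
\begin{equation}\label{reflect}
(z,w)(-t)=\big(\overline{z(t)},\,\overline{w(t)}\big),\qquad
(z,w)(2-t)=e^{2i\theta}\big(-\overline{z(t)},\,\overline{w(t)}\big),
\end{equation}
with matching positions and velocities. Repeating these reflections gives a collision-free solution on $\R$ with
\[
(z,w)(t+2)=e^{2i\theta}\big(-z(t),\,w(t)\big).
\]
Hence $q(t+4)=e^{4i\theta}q(t)$, and $e^{-i\theta t}q(t)$ has period $4$. If $\theta/\pi=k/l$ with positive integers $k,l$, then $q$ has period $4l$. If $\theta/\pi$ is irrational, then $q$ is quasi-periodic.

Each map in \eqref{reflect} reverses both time and orientation, so it preserves the change of argument. Therefore \eqref{prograde} on $[0,1]$ implies the same changes of argument on every interval $[k,k+1]$.
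\end{proof}

The ratio of the mean angular velocities of $z$ and $w$ in the prograde orbit is $1+\pi/(2\theta)$. It is invariant under rotations and rescalings, so different values of $\theta$ give different orbits.

\section{Comparison of the two minimizing problems}\label{comparison}
\begin{lemma}\label{lowerthree}
Let $q\in\Sigma(\theta)\setminus\Sigma_+(\theta)$. Then
\[
\A(q)\ge g_3(\tau):=5.1\,(1-0.3\,\tau^2)^{1/3}+5.01\,\tau^{2/3}.
\]
\end{lemma}

\begin{proof}
Here $z$ has no zero, and $|\Delta\arg z|\ge3\pi/2-\theta\ge\pi$.

For $0<\vartheta\le\pi/2$, the minimum of $\int_0^1(|\dot\xi|^2-\vartheta^2|\xi|^2)dt$ over paths with fixed ends $\xi_0,\xi_1$ is attained by a solution of $\ddot\xi=-\vartheta^2\xi$. It equals
\[
\frac{\vartheta}{\sin\vartheta}\Big[\big(|\xi_0|^2+|\xi_1|^2\big)\cos\vartheta-2\langle\xi_0,\xi_1\rangle\Big].
\]
This is nonnegative when $\langle\xi_0,\xi_1\rangle\le|\xi_0||\xi_1|\cos\vartheta$. We apply it to $w$ with $\vartheta=\theta$ and to $z$ with $\vartheta=\pi/2$. With $N=\int_0^1R^2dt$, we get
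\[
\int_0^1\big(\tau^2|\dot z|^2+|\dot w|^2\big)dt\ge\theta^2N .
\]
Since $f\ge2/R$, Jensen's inequality gives $\int_0^1f\,dt\ge2N^{-1/2}$. Using \eqref{gordon} with $\vartheta=\pi$ for $z$ and $\vartheta=\theta$ for $w$, we obtain
\begin{align*}
\A&\ge I_{1-0.3\tau^2,\,2}(z)+I_{0.7,\,2}(w)+0.15\,\theta^2N+2N^{-1/2}\\
&\ge\frac32(2\pi)^{2/3}(1-0.3\,\tau^2)^{1/3}+\frac32\big(0.7^{1/3}+0.3^{1/3}\big)(\pi\tau)^{2/3}.
\end{align*}
The coefficients of $(1-0.3\,\tau^2)^{1/3}$ and $\tau^{2/3}$ are $5.107\ldots$ and $5.010\ldots$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Lemmas \ref{testlemma} and \ref{lowerthree}, it suffices to show that $G<g_3$ on $(0,3/4]$. For $\tau<1/2$,
\[
g_3-G>4.96-3.22\cdot1.311-0.39\cdot0.63>0 .
\]
On $[1/2,3/4]$, the function $g_3$ is concave and $G$ is convex. At the endpoints,
\[
G(\tfrac12)=7.834\ldots<8.125\ldots=g_3(\tfrac12),\qquad
G(\tfrac34)=8.898\ldots<8.930\ldots=g_3(\tfrac34).
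\]
Hence every minimizer in $\Sigma(\theta)$ lies in $\Sigma_+(\theta)$, and the two problems have the same minimizers.
\end{proof}

\section*{Appendix: Data of the four Keplerian arcs}
The following table lists the parameters $E_\pm$ (in radians) used in Lemma \ref{lowertwo}, together with the values of \eqref{data} rounded to five decimals.
\[
\begin{array}{c|cc|cc|cccc}
&\mu&\alpha&E_-&E_+&n&\Phi&P_-&P_+\\ \hline
z&4/5&2&0&3.77&4.35786&5.36699&\text{---}&-0.57633\\
w&4/5&2&0.59&1.57&0.53636&2.26382&2.90318&0.88288\\
w_+&1/10&1&0.68&2.10&1.18558&0.88272&0.64461&0.13080\\
w_-&1/10&1&0.63&3.92&4.58129&1.55963&1.09811&-0.14675
\end{array}
\]
In the last three rows, $P_-+P_+>0$. The next table lists the pairs $(c_0,c_1)$, each with $c_0^2+c_1^2\le1$, and the resulting coefficients in \eqref{affine}.
\[
\begin{array}{c|cc|cc}
&c_0&c_1&k_0&k_1\\ \hline
w&0.75&0.661&0.40962&0.24114\\
w_+&15/17&8/17&0.08519&-0.07446\\
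w_-&7/25&24/25&-0.48924&-0.16578
\end{array}
\]

\end{document}
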